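\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\Arr}{\mathcal{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\CoCo}{CC}
\DeclareMathOperator{\nbc}{nbc}

\title[The arithmetic matroid of an elliptic arrangement]{A short proof that elliptic arrangements\\ define arithmetic matroids}
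\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Moci, Pagaria, Pismataro and Vargas that every elliptic arrangement, with or without complex multiplication, defines an arithmetic matroid.
We show that on each molecule the multiplicity is the product of the orders of two finite groups, one made of layers and the other of characters.
All the axioms follow from this formula, by Lagrange's theorem and inclusion-exclusion.
The proof needs neither a dual arrangement nor the arithmetic of the endomorphism ring.
Finally, we recover their formula for the Euler characteristic of the complement without spectral sequences.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Much of the topology of a complex \textit{hyperplane arrangement} can be read from its matroid, the best known instance being the cohomology ring of the complement \cite{OS80}.
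For a \textit{toric arrangement} the intersections may be disconnected, and one also records how many components they have \cite{Moc12}.
The rules obeyed by these numbers are the axioms of an \textit{arithmetic matroid} \cite{DM13,BM14}: a divisibility axiom (A1), a product axiom (A2) and a positivity axiom (P).

\textit{Elliptic arrangements} live in a power $\EC^n$ of an elliptic curve, and were first studied for equations with integer coefficients, see e.g.\ \cite{Bib16}.
Moci, Pagaria, Pismataro and Vargas \cite{MPPV25} allowed arbitrary coefficients in $\End\EC$.
Their main theorem states that these arrangements still define arithmetic matroids, including some that no toric arrangement realizes.

The proof in \cite{MPPV25} takes the axioms one at a time.
Axiom (A1) comes from maps between torsion groups, Axiom (A2) from the snake lemma, and Axiom (P) is reduced to two mutually dual inequalities.
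The second inequality is the costly one.
It is obtained by realizing the dual arithmetic matroid as a minor of an arrangement over the dual curve.
This requires comparing the cokernels of a matrix and of its conjugate transpose, which in turn rests on explicit generators of $\End \EC$ and a prime-by-prime matrix reduction.
The same paper records a second route, suggested by Delucchi, through the theory of group actions on semimatroids \cite[Theorem~C]{DR18}.

In this note we replace all these steps by one count.
To a molecule $[X,X\sqcup F\sqcup T]$ we attach two finite abelian groups $P$ and $Q$, with subgroups $P_t$ for $t\in T$ and $Q_f$ for $f\in F$, such that the multiplicity satisfies
\begin{equation}
\label{eq:Introduction}
m\bigl(X\cup J\cup(F\setminus I)\bigr)=\#\bigcap_{t\in J}P_t\;\cdot\;\#\bigcap_{f\in I}Q_f
\qquad\text{for all } J\subseteq T,\ I\subseteq F.
\end{equation}
Axiom (A1) is then Lagrange's theorem, Axiom (A2) holds because the right-hand side is a product, and Axiom (P) is inclusion-exclusion.

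The closest precedent is the work of Br\"and\'en and Moci on toric arrangements \cite[Sections~2 and~6]{BM14}.
They use Axiom (A2) to split the alternating sum in Axiom (P) into two factors, one counting layers and the other counting lattice points of a zonotope.
Our group $P$ gives their count of layers, which also appears in \cite[Section~5.3]{MPPV25}.
Inclusion-exclusion over homomorphisms from a finite group is used in a related setting in \cite[Section~4]{LTY21}.
Our contribution is to let the character group $Q$ take the place of the zonotope and of the dual arrangement, and to prove Equation~\eqref{eq:Introduction} first, so that every axiom is a consequence of it.

\medskip

In Section~\ref{sec:Background}, we fix the notation and recall how the Smith normal form over $\ZZ$ describes the kernel of a map of tori (Lemma~\ref{lm:Kernels}).
In Section~\ref{sec:Matroid}, we prove Equation~\eqref{eq:Introduction} (Proposition~\ref{prop:Molecule}) and deduce the main theorem (Theorem~\ref{thm:Main}).
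We close with an example and with a short, independent proof of the Euler characteristic formula of \cite{MPPV25} (Theorem~\ref{thm:Euler}).

\section{Background on elliptic arrangements}
\label{sec:Background}

\subsection{Notation}
We set $[k]=\{1,\dots,k\}$ and abbreviate $S\cup\{i\}$ to $S\cup i$.
The symbols $\#$, $\tor$ and $\CoCo$ denote cardinality, the torsion subgroup and the set of connected components.
A \emph{torus} is a quotient $V/L$ of a finite-dimensional real vector space by a lattice of full rank.

\subsection{Kernels of maps of tori}
The following standard fact is our only tool for counting components.

\begin{lm}
\label{lm:Kernels}
Let $V/L$ and $V'/L'$ be tori, let $g\colon V\to V'$ be linear with $g(L)\subseteq L'$, and let $N$ be the kernel of the induced map $V/L\to V'/L'$.
The identity component of $N$ is the torus $\ker g/(L\cap\ker g)$, and
\[
\#\CoCo(N)=\#\tor\bigl(L'/g(L)\bigr).
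\]
If $g$ is surjective, then $L'/g(L)$ is finite.
\end{lm}

\begin{proof}
By the Smith normal form, there are $\ZZ$-bases of $L$ and $L'$ in which $g$ is diagonal, with non-zero entries $d_1,\dots,d_r$. In these coordinates
\[
N=\prod_{j=1}^r\bigl(\tfrac1{d_j}\ZZ/\ZZ\bigr)\times(\RR/\ZZ)^{\dim V-r},
\qquad
L'/g(L)=\prod_{j=1}^r(\ZZ/d_j\ZZ)\times\ZZ^{\dim V'-r},
\]
and all the claims can be read off.
\end{proof}

\subsection{Elliptic arrangements}
Let $\EC=\CC/\Lambda$ be any complex elliptic curve.
Its endomorphisms are the multiplications by elements of $R=\{\alpha\in\CC : \alpha\Lambda\subseteq\Lambda\}$, see \cite[Theorem~VI.4.1]{Sil09}.
An \emph{elliptic arrangement} $\Arr$ in $\EC^n$ is given by a matrix $A\in\Mat_{k\times n}(R)$: its $i$-th member $H_i$ is the kernel of the map $\EC^n\to\EC$ defined by the $i$-th row.

For $S\subseteq[k]$, let $A_S$ be the submatrix with rows in $S$.
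We use the same symbol for the maps $\CC^n\to\CC^S$, $\Lambda^n\to\Lambda^S$ and $\EC^n\to\EC^S$ that it defines, and we put $\coker A_S=\Lambda^S/A_S(\Lambda^n)$.
The kernel of the third map is $\Arr_S=\bigcap_{i\in S}H_i$, and its connected components are called \emph{layers}.
Define
\[
\rk(S)=\codim_\CC\Arr_S,\qquad m(S)=\#\CoCo(\Arr_S).
\]
Lemma~\ref{lm:Kernels}, applied to $A_S\colon\CC^n\to\CC^S$, gives
\begin{equation}
\label{eq:RankAndMultiplicity}
\rk(S)=\operatorname{rank}_\CC A_S,\qquad m(S)=\#\tor\coker A_S.
\end{equation}
In particular, $\rk$ is the rank function of a matroid on $[k]$, namely that of the rows of $A$ in $\CC^n$.

\section{Arithmetic matroid structure}
\label{sec:Matroid}

\subsection{Arithmetic matroids}
We use the axioms of \cite[Section~2]{BM14}, as does \cite{MPPV25}.
Let $(E,\rk)$ be a matroid.
An interval $[X,Y]=\{S : X\subseteq S\subseteq Y\}$ of subsets of $E$ is a \emph{molecule} if $Y=X\sqcup F\sqcup T$ with
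\[
\rk(S)=\rk(X)+\#(S\cap F)\qquad\text{for all }S\in[X,Y].
\]
The triple $(E,\rk,m)$ is an \emph{arithmetic matroid} if $m$ assigns a positive integer to each subset of $E$ in such a way that:
\begin{itemize}
\item[(A1)] For $S\subseteq E$ and $i\in E\setminus S$, we have $m(S\cup i)\mid m(S)$ if $\rk(S\cup i)=\rk(S)$, and $m(S)\mid m(S\cup i)$ otherwise.
\item[(A2)] Every molecule satisfies $m(X)\,m(Y)=m(X\cup F)\,m(X\cup T)$.
\item[(P)] Every molecule satisfies
\[
\rho(X,Y):=(-1)^{\#T}\sum_{S\in[X,Y]}(-1)^{\#Y-\#S}\,m(S)\;\ge\;0.
\]
\end{itemize}

\subsection{The multiplicity on a molecule}
Fix a molecule $[X,Y]$ of the arrangement $\Arr$, with $Y=X\sqcup F\sqcup T$.
Let $V\subseteq\CC^n$ be the kernel of $A_X$ and let $L=V\cap\Lambda^n$.
By Lemma~\ref{lm:Kernels}, the torus $W=V/L$ is the identity component of $\Arr_X$.
The restriction of any $A_S$ to $V$ has rank $\rk(X\cup S)-\rk(X)$, so the molecule condition gives
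\begin{equation}
\label{eq:Molecule}
A_T(V)=0\qquad\text{and}\qquad A_F(V)=\CC^F.
\end{equation}
The first equality shows that $W\subseteq\Arr_T$.
The second shows, by Lemma~\ref{lm:Kernels}, that $\Lambda^F/A_F(L)$ is finite.

\begin{cons}
\label{cons:Groups}
Consider the finite abelian groups
\[
P=\Arr_X/W\qquad\text{and}\qquad Q=\Hom\bigl(\Lambda^F/A_F(L),\,\CC^*\bigr).
\]
For $J\subseteq T$, let $P_J=\Arr_{X\cup J}/W\subseteq P$.
For $I\subseteq F$, let $Q_I\subseteq Q$ consist of the characters that are trivial on the image of the summand $\Lambda^I\subseteq\Lambda^F$.
Thus $P_\varnothing=P$, $Q_\varnothing=Q$, and
\[
P_J=\bigcap_{t\in J}P_t,\qquad Q_I=\bigcap_{f\in I}Q_f.
\]
\end{cons}

\begin{prop}
\label{prop:Molecule}
For all $J\subseteq T$ and $I\subseteq F$ we have
\[
m\bigl(X\cup J\cup(F\setminus I)\bigr)=\#P_J\cdot\#Q_I.
\]
\end{prop}

\begin{proof}
Put $K=F\setminus I$. We count the components of $\Arr_{X\cup J}\cap\Arr_K$.

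The components of $\Arr_{X\cup J}$ are $\#P_J$ cosets of $W$.
By Equation~\eqref{eq:Molecule} the map $A_K\colon W\to\EC^K$ is onto, so each of these cosets contains a point of $\Arr_K$.
Hence each of them meets $\Arr_K$ in a translate of $W\cap\Arr_K$.
By Lemma~\ref{lm:Kernels}, applied to the surjection $A_K\colon V\to\CC^K$, the number of components of $W\cap\Arr_K$ is the order of
\[
\Lambda^K/A_K(L)\;\cong\;\Lambda^F/\bigl(A_F(L)+\Lambda^I\bigr).
\]
The character group of this finite abelian group is $Q_I$, so its order is $\#Q_I$.
\end{proof}

\subsection{The arithmetic matroid of an elliptic arrangement}
We can now prove the theorem of \cite[Section~5.4]{MPPV25}.

\begin{thm}
\label{thm:Main}
Let $\EC$ be a complex elliptic curve and let $\Arr$ be the arrangement in $\EC^n$ given by a matrix $A\in\Mat_{k\times n}(\End\EC)$.
Then the functions
\[
\rk(S)=\codim_\CC\Arr_S,\qquad m(S)=\#\CoCo(\Arr_S)=\#\tor\coker A_S
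\]
define an arithmetic matroid on $[k]$.
\end{thm}

\begin{proof}
By Equation~\eqref{eq:RankAndMultiplicity}, the two expressions for $m$ agree and $([k],\rk)$ is a matroid.
We read the three axioms from Proposition~\ref{prop:Molecule}.

(A1) The interval $[S,S\cup i]$ is a molecule.
If $\rk(S\cup i)=\rk(S)$, then $T=\{i\}$, $F=\varnothing$, and $m(S)/m(S\cup i)$ is the index $[P:P_i]$.
Otherwise $F=\{i\}$, $T=\varnothing$, and $m(S\cup i)/m(S)$ is the index $[Q:Q_i]$.

(A2) Both sides are equal to $\#P\cdot\#P_T\cdot\#Q\cdot\#Q_F$.

(P) The set $S=X\cup J\cup(F\setminus I)$ occurs in $\rho(X,Y)$ with sign $(-1)^{\#J+\#I}$.
By inclusion-exclusion,
\begin{align*}
\rho(X,Y)&=\Bigl(\sum_{J\subseteq T}(-1)^{\#J}\,\#P_J\Bigr)\Bigl(\sum_{I\subseteq F}(-1)^{\#I}\,\#Q_I\Bigr)\\
&=\#\Bigl(P\setminus\bigcup_{t\in T}P_t\Bigr)\cdot\#\Bigl(Q\setminus\bigcup_{f\in F}Q_f\Bigr)\;\ge\;0.\qedhere
\end{align*}
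\end{proof}

\begin{re}
The only property of the coefficients that we used is $\alpha\Lambda\subseteq\Lambda$.
The same proof therefore applies to the kernels of any homomorphisms from a compact complex torus to elliptic curves $\CC/\Lambda_1,\dots,\CC/\Lambda_k$, with $\bigoplus_{i\in S}\Lambda_i$ in place of $\Lambda^S$.
\end{re}

\subsection{An example}
We illustrate Construction~\ref{cons:Groups} on a molecule in which both groups contribute.

\begin{ex}
Let $\Lambda=\ZZ[\sqrt{-3}]$, $\theta=1+\sqrt{-3}$, and
\[
A=\begin{pmatrix}2&0&0\\ \theta&0&0\\ 0&1&0\\ 0&\theta&2\end{pmatrix}.
\]
The first two rows give the arithmetic matroid of \cite[Section~5.5]{MPPV25} that has no toric realization.
Take $X=\{1\}$, $T=\{2\}$ and $F=\{3,4\}$, so that $W=0\times\EC^2$.

The group $P$ is the $2$-torsion of $\EC$, of order $4$, and $P_2=\{0,\theta/2\}$.
The map $(u,v)\mapsto v-\theta u$ identifies $\Lambda^F/A_F(L)$ with $\Lambda/2\Lambda$, so $\#Q=4$.
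The summand indexed by $4$ maps onto $\Lambda/2\Lambda$, and the one indexed by $3$ maps onto a subgroup of index $2$.
Hence $\#Q_4=1$ and $\#Q_3=2$.
Proposition~\ref{prop:Molecule} gives
\[
m(1)=4,\qquad m(1,3)=4,\qquad m(1,4)=8,\qquad m(1,3,4)=16,
\]
and adding the element $2$ halves each of these values.
Finally, $\rho(X,Y)=(4-2)(4-2)=4$.
\end{ex}

\subsection{The Euler characteristic}
In \cite[Section~5.8]{MPPV25} the Euler characteristic of the complement $M(\Arr)=\EC^n\setminus\bigcup_iH_i$ is computed from a Leray spectral sequence, following \cite{Bib16}.
We observe that additivity is enough, as it is for integer coefficients in \cite[Section~5]{LTY21}.
This subsection is independent of Theorem~\ref{thm:Main}.

Assume that every $H_i$ is a divisor, i.e.\ no row of $A$ is zero, and that $\rk([k])=n$.
Let $\mathcal L$ be the poset of layers under reverse inclusion, with minimum $\hat0=\EC^n$ and M\"obius function $\mu$.
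The arithmetic Tutte polynomial and the characteristic polynomial are
\[
T_\Arr(x,y)=\sum_{S\subseteq[k]}m(S)(x-1)^{n-\rk S}(y-1)^{\#S-\rk S},
\qquad
\chi_{\mathcal L}(t)=\sum_{\ell\in\mathcal L}\mu(\hat0,\ell)\,t^{\dim_\CC\ell}.
\]
For $p$ in the set $\mathcal L_n$ of zero-dimensional layers, let $S_p=\{i : p\in H_i\}$.
Let $\nbc(p)$ be the number of bases of the matroid restricted to $S_p$ that contain no broken circuit.

We use two classical facts.
First, $e(Z)=e(Z')+e(Z\setminus Z')$ whenever $Z'$ is a closed subvariety of a complex algebraic variety $Z$ \cite[Section~4.5]{Ful93}.
Second, for a loopless matroid of rank $n$, the sum of $(-1)^{\#S}$ over the spanning sets $S$ equals the M\"obius number of the lattice of flats, and also equals $(-1)^n$ times the number of bases with no broken circuit \cite[Section~7.4]{Bjo92}.

\begin{thm}
\label{thm:Euler}
Under the assumptions above,
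\[
e(M(\Arr))=(-1)^nT_\Arr(1,0)=\chi_{\mathcal L}(0)=(-1)^n\sum_{p\in\mathcal L_n}\nbc(p).
\]
\end{thm}

\begin{proof}
Each $\Arr_S$ consists of $m(S)$ translates of a torus.
Thus $e(\Arr_S)=m(S)$ if $\rk S=n$, and $e(\Arr_S)=0$ otherwise.
By additivity,
\[
e(M(\Arr))=\sum_{S\subseteq[k]}(-1)^{\#S}e(\Arr_S)=\sum_{\rk S=n}(-1)^{\#S}m(S)=(-1)^nT_\Arr(1,0).
\]
When $\rk S=n$, the number $m(S)$ counts the points $p\in\mathcal L_n$ with $S\subseteq S_p$, so
\[
e(M(\Arr))=\sum_{p\in\mathcal L_n}\ \sum_{S\subseteq S_p,\ \rk S=n}(-1)^{\#S}.
\]
The layers through $p$ are the translates by $p$ of the identity components of the $\Arr_S$ with $S\subseteq S_p$.
By Lemma~\ref{lm:Kernels}, the interval $[\hat0,p]$ is therefore the lattice of flats of the matroid restricted to $S_p$.
Hence the inner sum equals $\mu(\hat0,p)=(-1)^n\nbc(p)$, which gives the last two equalities.
\end{proof}

\end{document}
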